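\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Imag}{\operatorname{Im}}

\title{Edge correlations in random forests\\ controlled by twisted Laplacian determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two distinct edges $e,f$ of a finite graph both belong to its uniform random forest
with probability at most $1.01\,\P(e)\P(f)$. With arbitrary positive edge weights the constant is $1.02$.
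The negative correlation conjecture for forests, which we do not settle, predicts the constant $1$.
The best constant previously available was $4/3$.

The partition function of forests is an average of Laplacian determinants over a random unitary
connection. We use the location of the zeros of this average to prove a three-point inequality,
and then to compare effective conductances before and after a set of vertices is wired.

The comparison is uniform in the size of the wired set: conditioning on a tree of any size
multiplies the probability of a further edge by at most $14/13$.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about lattice models rests on correlation inequalities.
They allow one to compare boundary conditions, to take infinite volume limits and to define critical points.
For attractive systems there are general methods for proving them. For repulsive systems
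there are few, and the main examples in which negative correlation is understood, such as the
uniform spanning tree, are governed by a determinant.
In this work we study a repulsive system which is governed by an \emph{average} of determinants.

Let $G=(V,E)$ be a finite graph with positive edge weights $(w_e)$.
A \emph{forest} is a set of edges containing no cycle. We choose a forest $F$ with probability
proportional to $\prod_{e\in F}w_e$. This measure is known as the \emph{arboreal gas},
and as the \emph{uniform forest} when all weights are equal to $1$.
A conjecture which goes back to Kahn~\cite{Kahn}, Pemantle~\cite{Pem} and Grimmett and Winkler~\c{}\cite{GW}
asserts that, for distinct edges $e$ and $f$, the inequality
\begin{equation}\label{conj}
\P(e\in F,\ f\in F)\le\Theta\;\P(e\in F)\,\P(f\in F)
\end{equation}
holds with $\Theta=1$. For spanning trees this is Rayleigh's monotonicity law for electrical networks.
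For forests it would imply that connection probabilities increase with the weights; see~\cite{BCHS}
for its role in the study of the phase transition.

In short, we obtain the conjectured inequality up to an error of one or two percent.

\begin{theorem*}[see Theorem~\ref{main}]
On every finite graph, inequality~\eqref{conj} holds with $\Theta=1.01$ for the uniform forest,
and with $\Theta=1.02$ for arbitrary positive weights.
\end{theorem*}

We do not reach $\Theta=1$, and the conjecture itself remains open.

Earlier work goes in two directions. In the first, one keeps $\Theta=1$ and restricts the graph,
the weights or the pair of edges. The inequality is known for the uniform forest on small graphs~\cite{GW}
and on complete graphs~\cite{Sta,Gup}, for series-parallel graphs~\cite{SW,Wag},
and in certain regimes of large weights~\cite{CR}.
Purbhoo~\cite{Pur} recently proved it for adjacent edges of any weighted graph.

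In the second direction, one asks for a constant valid on all graphs.
Br\"and\'en and Huh~\cite{BH} obtained $\Theta=2$ from the theory of Lorentzian polynomials
(see also~\cite{HSW}), and Purbhoo~\cite{Pur} obtained $\Theta\approx1.6952$.
The smallest constant we know of is $\Theta=4/3$, due to Leake and Li~\cite[Theorem~7]{LL};
related bounds for the random-cluster model are in~\cite{TZ}.
As recalled in~\cite{LL}, no constant below $4/3$ is possible for the independent sets of general
matroids, so that any further progress has to use something specific to graphs.

Our starting point is a polynomial $\Phi_G(X)$, in a matrix variable $X$, whose value at $0$ is the
partition function. It is the generating function of the fermionic model of~\cite{CJSSS}.
Its use for the present problem, and the fact that it is stable, are due to Purbhoo~\cite{Pur}.
We rederive what we need by writing $\Phi_G$ as the expected determinant of a Laplacian twisted by a
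random connection (Theorems~\ref{average} and~\ref{stable}).

Conditioning on $f\in F$ amounts to identifying the endpoints of $f$. This operation is monotone
for $\Phi_G$, but it leaves an unwanted unit of mass at the new vertex.
We bound the effect of this mass in two steps.
The first is an inequality between the probabilities of the five ways in which three vertices
can be connected (Theorem~\ref{threepoint}). It is the analogue for forests of an inequality of
Gladkov~\cite{Gla} for Bernoulli percolation.
The second is to evaluate $\Phi_G$ at a \emph{negative} definite matrix on the endpoints of $e$,
adapted to these five probabilities (Proposition~\ref{compare}).
There $\Phi_G$ has no probabilistic meaning, but the effect of the mass almost cancels.

Section~\ref{formula} contains the determinantal formula and the monotonicity that it implies.
In Section~\ref{conductances} we specialize it to two and three marked vertices and prove the
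three-point inequality. The main statement is proved in Section~\ref{bounds}.
Section~\ref{properties} collects other consequences, and Section~\ref{questions} lists some problems.
No result from the literature is used without proof.

\section{A general determinantal formula}\label{formula}

\subsection{Notation}

Graphs are finite and may have loops and multiple edges. A loop belongs to no forest.
The \emph{trees} of a forest $F$ are the components of $(V,F)$, isolated vertices included, and
we write $u\sim v$ when $u$ and $v$ are in the same tree.
We set $w(F)=\prod_{e\in F}w_e$ and $Z(G)=\sum_Fw(F)$, and we let $\P_G(F)=w(F)/Z(G)$.

For $S\subset V$, the graph $G/S$ is obtained by \emph{wiring} $S$, that is, by identifying its
vertices to a single vertex, usually called $o$. We write $G/uv$ for $G/\{u,v\}$, and so on.
The forests of $G/S$ are exactly the forests of $G$ in which the vertices of $S$ lie in distinct trees.
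In particular, if $e$ has endpoints $a\ne b$, then
\begin{equation}\label{edgeprob}
\P_G(e\in F)=w_e\,\frac{Z(G/ab)}{Z(G)}=w_e\,\P_G(a\not\sim b)\,,
\end{equation}
and given $e\in F$, the forest $F\setminus\{e\}$ has law $\P_{G/ab}$.

Let $\one_v$ be the basis vector of a vertex $v$, and let $E_v=\one_v\one_v^{T}$.
For a matrix $M$ indexed by $V$, let $M/S$ be obtained by adding together the rows of $S$ and the columns of $S$.
Similarly $M[F]$ is the matrix indexed by the trees of $F$, with entries
$M[F]_{T,T'}=\sum_{u\in T,\,v\in T'}M_{uv}$. We define
\[
\Phi_G(X)=\sum_F w(F)\det\bigl(I+X[F]\bigr)\,,
\]
where $I$ always denotes the identity matrix of the appropriate size.

\subsection{Random connections}

Orient the edges arbitrarily, and let $(\sigma_e)$ be independent uniform signs.
For an edge $e$ from $u$ to $v$ put $g_e=\one_u-\one_v$ and
\[
B_e=w_e\,g_eg_e^T+i\sigma_e\sqrt{w_e}\,\bigl(\one_u\one_v^T-\one_v\one_u^T\bigr)\,,\qquad
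\Delta=\sum_{e\in E}B_e\,.
\]
Up to a diagonal term, $\Delta$ is the Laplacian of a unitary connection on a line bundle in the sense
of~\cite{Ken}. Its conductances are $\sqrt{w_e(1+w_e)}$ and its parallel transports are $e^{\pm i\theta_e}$,
where $\tan\theta_e=w_e^{-1/2}$.
The next theorem is equivalent to~\cite[Theorems~3.2 and~4.2]{Pur}. The device of averaging a determinant
over random signs is that of Godsil and Gutman~\cite{GG}.

\begin{theorem}\label{average}
For every complex matrix $X$ indexed by $V$, we have $\Phi_G(X)=\E\det(I+X+\Delta)$.
\end{theorem}

\begin{proof}
Let $M$ be any matrix, let $u\neq v$, and let $g=\one_u-\one_v$. Adding row $u$ to row $v$ and column $u$ to
column $v$ turns $gg^T$ into $E_u$. Hence, for any scalar $\tau$,
\begin{equation}\label{rankone}
\det(M+\tau gg^T)=\det M+\tau\det(M/uv)\,.
\end{equation}
Let $M^{uv}$ be $M$ without the rows and columns $u,v$. If $B$ is supported on the $2\times2$ block indexed
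by $u,v$, then $\det(M+B)$ is the sum of an affine function of $B$ and of $\det M^{uv}$ times the determinant
of that block of $B$. For an edge $e$ from $u$ to $v$, the block of $B_e$ has determinant
$w_e^2-(w_e^2+w_e)=-w_e$, and the block of $\E B_e=w_egg^T$ has determinant $0$. Therefore
\begin{align}
\E\det(M+B_e)&=\det(M+w_egg^T)-w_e\det M^{uv}\label{oneedge}\\
&=\det M+w_e\det(M/uv-E_o)\,.\nonumber
\end{align}
The second line uses~\eqref{rankone} and the fact that $\det M^{uv}$ is the $(o,o)$ cofactor of $M/uv$.

We now argue by induction on the number of edges. The statement is clear if there is no edge, and loops
affect neither side. For $e$ as above, condition on the other signs and take $M=I+X+\sum_{e'\ne e}B_{e'}$.
We have $I/uv=I+E_o$, and $B_{e'}/uv$ is the matrix attached to $e'$ in the wired graph. By induction,
\[
\E\det(I+X+\Delta)=\Phi_{G-e}(X)+w_e\,\Phi_{(G-e)/uv}(X/uv)\,.
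\]
This is the decomposition of $\Phi_G(X)$ according to whether $e\notin F$ or $e\in F$.
\end{proof}

In particular $\Phi_G$ is affine along every direction of rank one.
The formula also shows that wiring is a limit along a positive semidefinite direction.

\begin{lemma}\label{wiring}
Let $S=\{v_0,\dots,v_h\}$ have $h+1$ elements, and let
$N=\sum_{j=1}^h(\one_{v_j}-\one_{v_0})(\one_{v_j}-\one_{v_0})^T$. Then, as polynomials in $X$,
\[
\lim_{\tau\to\infty}\tau^{-h}\,\Phi_G(X+\tau N)=\Phi_{G/S}(X/S+hE_o)\,.
\]
\end{lemma}

\begin{proof}
By $h$ applications of~\eqref{rankone}, the polynomial $\det(M+\tau N)$ has degree at most $h$ in $\tau$,
and the coefficient of $\tau^h$ is $\det(M/S)$. Take $M=I+X+\Delta$ and note that $I/S=I+hE_o$.
\end{proof}

The term $hE_o$ is the extra mass mentioned in the introduction.

\subsection{Zeros and monotonicity}

The following is a form of~\cite[Lemma~5.1]{Pur}, and its proof is an instance of the argument of
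Lieb and Sokal~\cite{LS}. We write $\Imag X=(X-X^*)/2i$.

\begin{theorem}\label{stable}
If $\Imag X$ is positive definite, then $\Phi_G(X)\ne0$.
\end{theorem}

\begin{proof}
We use induction on the number of edges which are not loops. If there is none, then $\Phi_G(X)=\det(I+X)$,
and $I+X$ is invertible because its imaginary part is positive definite.
Otherwise let $e$ have endpoints $u\ne v$, and write
\[
\Phi_{G-e}\bigl(X+w_eg_eg_e^T+z_1E_u+z_2E_v\bigr)=\alpha+\beta z_1+\gamma z_2+\delta z_1z_2\,.
\]
By induction this does not vanish when $\Imag z_1\ge0$ and $\Imag z_2\ge0$. In particular $\alpha\neq0$.
By~\eqref{oneedge} we have $\Phi_G(X)=\alpha-w_e\delta$. If this were zero, the two roots of
$\alpha+(\beta+\gamma)z+\delta z^2$ would have product $w_e>0$. One of them would then have
nonnegative imaginary part, which is impossible.
\end{proof}

We use Theorem~\ref{stable} only through a standard consequence, compare~\cite{Bra}.
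It is important that the matrix $X$ below is not assumed to be positive.

\begin{corollary}\label{rayleigh}
Let $X$ be a real symmetric matrix and let $\zeta_1,\dots,\zeta_r\in\R^V$. Let $q$ be the multiaffine polynomial
$\Phi_G(X+\sum_j\lambda_j\zeta_j\zeta_j^T)$, or any of its iterated partial derivatives in the $\lambda_j$.
\begin{enumerate}
\item For $i\ne j$ we have $\partial_iq\,\partial_jq-q\,\partial_i\partial_jq\ge0$ on $\R^r$.
\item Fix $\lambda\in\R^r$ and replace $X$ by $X+\tau N$, with $N$ real positive semidefinite.
Then $q/\partial_iq$ is a nondecreasing function of $\tau$ on every interval on which $\partial_iq\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that no derivative has been taken, and fix real values of the variables other than
$\lambda_i,\lambda_j$. Then $q=\alpha+\beta\lambda_i+\gamma\lambda_j+\delta\lambda_i\lambda_j$ with real
coefficients, and the claim is that $\beta\gamma\ge\alpha\delta$.
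If not, the M\"obius map $\lambda_i\mapsto-(\alpha+\beta\lambda_i)/(\gamma+\delta\lambda_i)$ preserves
the upper half-plane. Thus $q$ has a zero with both $\lambda_i$ and $\lambda_j$ in the open upper half-plane.
This zero is simple in $\lambda_j$, so it persists when a small positive imaginary multiple of $I$ is added to $X$.
This contradicts Theorem~\ref{stable}.

The inequality passes from $q$ to $\partial_lq$. For $l\in\{i,j\}$ it is then trivial, and for other $l$
it follows by taking the coefficient of $\lambda_l^2$.

For the second statement, write $N$ as a sum of matrices $\zeta_j\zeta_j^T$ and give each a new variable.
The derivative of $q/\partial_iq$ in $\tau$ is the sum, over the new indices $j$, of
$(\partial_iq\,\partial_jq-q\,\partial_i\partial_jq)/(\partial_iq)^2$.
\end{proof}

\section{Effective conductances for forests}\label{conductances}

For distinct vertices $a,b$ we define the \emph{effective conductance}
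\[
C_G(a,b)=\frac{\P_G(a\sim b)}{\P_G(a\not\sim b)}\,,\qquad\text{so that}\qquad
1+C_G(a,b)=\frac1{\P_G(a\not\sim b)}=\frac{Z(G)}{Z(G/ab)}\,.
\]
By~\eqref{edgeprob}, the conjecture states that wiring two vertices never lowers an effective conductance.
When one of the two is $a$ or $b$, this is Purbhoo's theorem on adjacent edges.

\begin{lemma}[{\cite[Theorem 1.2]{Pur}}]\label{adjacent}
If $a,b,v$ are distinct, then $C_{G/av}(a,b)\ge C_G(a,b)$.
\end{lemma}

\begin{proof}
From the definition of $\Phi_G$,
\[
\partial_{1}\Phi_G(\lambda_1E_a+\lambda_2E_b+\lambda_3E_v)
=Z(G)+\lambda_2Z(G/ab)+\lambda_3Z(G/av)+\lambda_2\lambda_3Z(G/abv)\,.
\]
Corollary~\ref{rayleigh} gives $Z(G/ab)\,Z(G/av)\ge Z(G)\,Z(G/abv)$.
\end{proof}

\subsection{Two terminals}

From now on $U$ denotes a symmetric $2\times2$ matrix indexed by $\{a,b\}$, and $\langle U\rangle$ is the sum
of its four entries. We let $Y_U$ be the matrix $U-I$, extended by zeros to the other vertices.
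The determinant $\det(I+Y_U[F])$ equals $\det U$ if $a\not\sim b$, and $\langle U\rangle-1$ if $a\sim b$. Hence
\begin{equation}\label{two}
\Phi_G(Y_U)=Z(G/ab)\Bigl(\det U+C_G(a,b)\bigl(\langle U\rangle-1\bigr)\Bigr)\,.
\end{equation}

\subsection{Three terminals}

Let $H$ be a weighted graph with three distinct vertices $a,b,o$, called \emph{terminals}.
Each forest induces a partition of the terminals. Let $Z_*=Z(H/abo)>0$.
The following table defines nonnegative numbers $x,y,z,t$, and gives the contribution of each
forest to $\Phi_H(Y_U+hE_o)$.
\[
\begin{array}{c|c|c}
\text{partition}&\text{total weight}&\det\bigl(I+(Y_U+hE_o)[F]\bigr)\\ \hline
a|b|o& Z_*&(1+h)\det U\\
ao|b& xZ_*&\det U+hU_{bb}\\
bo|a& yZ_*&\det U+hU_{aa}\\
ab|o& zZ_*&(1+h)(\langle U\rangle-1)\\
abo& tZ_*&\langle U\rangle-1+h
\end{array}
\]
Put $s=x+y$. Summing the rows, we find
\begin{equation}\label{three}
\Phi_H(Y_U+hE_o)=Z_*\Bigl((1+s)\det U+(z+t)\bigl(\langle U\rangle-1\bigr)+hR_H(U)\Bigr)\,,
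\end{equation}
where
\[
R_H(U)=\det U+xU_{bb}+yU_{aa}+z\bigl(\langle U\rangle-1\bigr)+t\,.
\]
The table also shows that
\begin{equation}\label{CH}
C_H(a,b)=\frac{z+t}{1+s}\,.
\end{equation}
We define the \emph{response matrix} of $H$ by
\[
\Lambda(H)=\begin{pmatrix}x+z&-z\\-z&y+z\end{pmatrix}.
\]
Its determinant is $xy+xz+yz$, and $R_H(U)=\det U+\Tr\bigl(\adj(U)\Lambda(H)\bigr)+t-z$.

\begin{lemma}\label{response}
If $v$ is not a terminal, then $\Lambda(H/ov)-\Lambda(H)$ is positive semidefinite.
\end{lemma}

\begin{proof}
Write $H'=H/ov$, and use primes for the quantities attached to $H'$.
Let $\zeta,\eta$ be an orthonormal basis of $\R^2$ and let $U=\nu\,\eta\eta^T+\lambda\,\zeta\zeta^T$.
Then $\det U=\nu\lambda$ and $\adj U=\nu\,\zeta\zeta^T+\lambda\,\eta\eta^T$, so that
$\partial_\nu R_H(U)=\lambda+\zeta^T\Lambda\zeta$.

Consider $p=\Phi_H(Y_U+hE_o+\tau E_v)$. Differentiating in both $h$ and $\tau$ kills the forests with $o\sim v$.
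For the other forests, which are those of $H'$, it deletes the rows and columns of the trees of $o$ and $v$.
Hence $\partial_hp=Z_*R_H(U)+\tau Z_*'R_{H'}(U)$, and
\[
\partial_\nu\partial_hp=Z_*\bigl(\lambda+\zeta^T\Lambda\zeta\bigr)+\tau Z'_*\bigl(\lambda+\zeta^T\Lambda'\zeta\bigr)\,.
\]
The first part of Corollary~\ref{rayleigh}, in the variables $\lambda$ and $\tau$, gives
$Z_*Z_*'\,\zeta^T(\Lambda'-\Lambda)\zeta\ge0$.
\end{proof}

\subsection{A three-point inequality}

As in~\cite{Gla}, we proceed one edge at a time.
Lemma~\ref{response} takes the place of the monotonicity of percolation.

\begin{theorem}\label{threepoint}
For every weighted graph with three terminals we have $t\ge xy+xz+yz$. Equivalently,
\[
\P(abo)\,\P(a|b|o)\ \ge\ \P(ao|b)\,\P(bo|a)+\P(ao|b)\,\P(ab|o)+\P(bo|a)\,\P(ab|o)\,.
\]
\end{theorem}

\begin{proof}
We show that $t\ge\det\Lambda$ by induction on the number of edges.
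If no edge joins $o$ to another vertex, then $x=y=t=0$ and both sides vanish.
Otherwise let $e$ join $o$ to $v\ne o$.

Suppose that $v=a$. Passing from $H-e$ to $H$ does not change $Z_*$, $y$ or $z$. It adds $w_e$ to $x$
and $w_e(y+z)$ to $t$. So $t-\det\Lambda$ is unchanged. The case $v=b$ is the same.

Suppose that $v$ is not a terminal. Let $(\Lambda_0,t_0)$ and $(\Lambda_1,t_1)$ be attached to $H_0=H-e$
and $H_1=(H-e)/ov$. The weight of each partition in $H$ is its weight in $H_0$ plus $w_e$ times its weight in $H_1$.
Hence, with $\pi=w_eZ_*(H_1)/Z_*(H)\in(0,1)$,
\[
\Lambda=(1-\pi)\Lambda_0+\pi\Lambda_1\,,\qquad t=(1-\pi)t_0+\pi t_1\,.
\]
Since the determinant is a quadratic form on $2\times2$ matrices,
\[
\det\Lambda=(1-\pi)\det\Lambda_0+\pi\det\Lambda_1-\pi(1-\pi)\det(\Lambda_1-\Lambda_0)\,.
\]
The last determinant is nonnegative by Lemma~\ref{response}, and $\det\Lambda_j\le t_j$ by induction.
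\end{proof}

\section{Correlation bounds for pairs of edges}\label{bounds}

We now bound the amount by which wiring can lower an effective conductance.
In~\ref{comparison} we interpolate between~\eqref{two} and~\eqref{three}, which gives a family of
inequalities with one parameter. In~\ref{choice} we choose this parameter, and in~\ref{proofmain} we
translate the result into a statement on edges. The last subsection locates the remaining loss.

\subsection{Comparison with the wired graph}\label{comparison}

Let $S\subset V\setminus\{a,b\}$ have $m=h+1\ge2$ elements.
Let $x,y,z,t$ and $s=x+y$ be attached to the graph $H=G/S$ with terminals $a,b,o$. We write
\[
C=C_G(a,b)\,,\qquad C'=C_{G/S}(a,b)\,,\qquad \kappa=C'-z\,,\qquad\kappa_0=\frac{xy}{1+s}\,.
\]
By~\eqref{CH} we have $t=zs+(1+s)\kappa$, so Theorem~\ref{threepoint} says exactly that
\begin{equation}\label{kappa}
\kappa\ge\kappa_0\,.
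\end{equation}

\begin{prop}\label{compare}
If $s>0$, then for every $\varphi\in(0,1]$,
\[
C-C'\ \le\ h\;\frac{z\varphi^2+\kappa_0(1-\varphi)^2}{(s+\varphi)(m+s-h\varphi)}\,.
\]
\end{prop}

\begin{proof}
In the coordinates $(a,b)$, let $\xi=(x/s,\,y/s)^T$ and $g=(1,-1)^T$, and take $U=\nu\,\xi\xi^T+\lambda\,gg^T$. Then
\[
\det U=\nu\lambda\,,\qquad\langle U\rangle=\nu\,,\qquad xU_{bb}+yU_{aa}=\nu\,\frac{xy}s+s\lambda\,.
\]
With $N$ as in Lemma~\ref{wiring} and $\tau\ge0$, write
\[
p_\tau(\nu,\lambda)=\Phi_G(Y_U+\tau N)=\alpha_\tau\nu\lambda+\beta_\tau\lambda+\gamma_\tau\nu+\delta_\tau\,.
\]
The coefficient $\alpha_\tau$ is the sum, over forests with $a\not\sim b$, of $w(F)$ times the principal minor
of $I+\tau N[F]$ obtained by deleting the trees of $a$ and $b$. Since $N[F]$ is positive semidefinite, $\alpha_\tau>0$.
By~\eqref{two}, Lemma~\ref{wiring} and~\eqref{three},
\begin{align}
p_0&=Z(G/ab)\bigl(\nu\lambda+C(\nu-1)\bigr)\,,\label{start}\\
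\lim_{\tau\to\infty}\tau^{-h}p_\tau&=Z_*\Bigl((m+s)\nu\lambda+hs\lambda+(mz+t)(\nu-1)+h\nu\,\frac{xy}s+ht\Bigr)\,.\label{end}
\end{align}

We apply the second part of Corollary~\ref{rayleigh} twice.
Applied to $q=\partial_\lambda p_\tau$ and the variable $\nu$, it shows that $\beta_\tau/\alpha_\tau$ is
nondecreasing. By~\eqref{end},
\[
\frac{\beta_\tau}{\alpha_\tau}\le\frac{hs}{m+s}<s\qquad\text{for all }\tau\ge0\,.
\]
Now fix $\nu=-s/\varphi\le-s$. Then $\partial_\lambda p_\tau=\alpha_\tau\nu+\beta_\tau$ is negative for
all $\tau\geq 0$, and so is the coefficient of $\lambda$ in~\eqref{end}.
Hence $p_\tau/\partial_\lambda p_\tau$ is nondecreasing on the whole half-line $\tau\ge0$.
Comparing~\eqref{start} and~\eqref{end} at $\lambda=0$, we get
\[
C\,\frac{\nu-1}{\nu}\ \le\ \frac{(mz+t)(\nu-1)+h\nu xy/s+ht}{(m+s)\nu+hs}\,.
\]
Let $Q=(s+\varphi)(m+s-h\varphi)$, which is positive. After substituting $\nu=-s/\varphi$, the inequality reads
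\[
CQ\le(mz+t)(s+\varphi)+hxy-h\varphi t\,.
\]
We insert $t=zs+(1+s)\kappa$ and $xy=(1+s)\kappa_0$, and subtract $C'Q=(z+\kappa)Q$.
The coefficients of $z$ and $\kappa$ on the right-hand side are then
\begin{align*}
(m+s)(s+\varphi)-h\varphi s-Q&=h\varphi^2\,,\\
(1+s)(s+\varphi-h\varphi)-Q&=-h\bigl(1+s-(1-\varphi)^2\bigr)\,.
\end{align*}
Therefore
\begin{equation}\label{raw}
(C-C')\,Q\ \le\ h\Bigl(z\varphi^2-\kappa\bigl(1+s-(1-\varphi)^2\bigr)+(1+s)\kappa_0\Bigr)\,.
\end{equation}
The coefficient of $\kappa$ is negative, so by~\eqref{kappa} we may replace $\kappa$ by $\kappa_0$.
\end{proof}

\subsection{Choice of the parameter}\label{choice}

For $h\ge1$ and $k\in[0,1]$, set
\[
\eps_h(k)=\frac{h\,k(1-k)^2}{(3-k)\bigl(2+h(1-k)(2-k)\bigr)}\,.
\]

\begin{lemma}\label{numerics}
We have $\eps_1(k)<1/50$, and $\eps_h(k)<1/13$ for every $h$.
\end{lemma}

\begin{proof}
The first bound follows from
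\[
(3-k)(4-3k+k^2)-50k(1-k)^2=(1-k)(12-51k+55k^2)+4k^3\,,
\]
where the quadratic has discriminant $2601-2640<0$.
For the second, $\eps_h(k)\le\frac{k(1-k)}{(3-k)(2-k)}$, and
$(3-k)(2-k)-13k(1-k)=6-18k+14k^2$ has discriminant $324-336<0$.
\end{proof}

\begin{theorem}\label{wired}
Let $a\ne b$ be vertices of a weighted graph $G$, and let $S$ be any set of $h+1\ge2$ vertices.
Let $k$ be the probability that the images of $\{a,b\}$ and $S$ are in the same tree of the
random forest of $(G/ab)/S$. Then
\begin{equation}\label{mult}
\P_{G/S}(a\not\sim b)\le\bigl(1+\eps_h(k)\bigr)\,\P_G(a\not\sim b)\,.
\end{equation}
If moreover $S$ has two elements and is disjoint from $\{a,b\}$, then
\begin{equation}\label{add}
C_G(a,b)\le C_{G/S}(a,b)+\tfrac1{23}\,.
\end{equation}
\end{theorem}

\begin{proof}
If $S$ contains both $a$ and $b$, the left-hand side of~\eqref{mult} is zero.
If it contains exactly one of them, wire its vertices one at a time and use Lemma~\ref{adjacent}.
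So assume that $S$ is disjoint from $\{a,b\}$, and keep the notation of~\ref{comparison}, in which $k=s/(1+s)$.
If $s=0$, no path of $G$ joins $S$ to $\{a,b\}$, since a shortest one would contribute to $x$ or $y$.
In that case $C=C'$.

Let $s>0$. Since $xy\le s^2/4$, we have $\kappa_0\le s^2/(4(1+s))$.
Choose $\varphi=k/2$. Then $(1-\varphi)^2=\varphi^2+1/(1+s)$ and $\kappa_0/(1+s)\le\varphi^2$.
Using~\eqref{kappa} once more,
\[
z\varphi^2+\kappa_0(1-\varphi)^2\le\varphi^2(1+z+\kappa_0)\le\varphi^2(1+C')\,.
\]
We also have
\[
s+\varphi=\frac{k(3-k)}{2(1-k)}\,,\qquad m+s-h\varphi=\frac{2+h(1-k)(2-k)}{2(1-k)}\,.
\]
Proposition~\ref{compare} thus gives $C-C'\le\eps_h(k)(1+C')$, which is~\eqref{mult}.

For~\eqref{add}, take $h=1$ and let $\varphi\to0$ in Proposition~\ref{compare}:
\[
C-C'\le\frac{\kappa_0}{s(2+s)}\le\frac{s}{4(1+s)(2+s)}\,.
\]
This is less than $1/23$ because $4s^2-11s+8$ has no real root.
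\end{proof}

\subsection{Pairs of edges (proof of the main statement)}\label{proofmain}

\begin{theorem}\label{main}
Let $e$ and $f$ be distinct edges of a finite graph with positive weights. Then
\[
\P(e\in F,\ f\in F)\le\Theta\;\P(e\in F)\,\P(f\in F)
\]
holds with $\Theta=51/50$. If $w_e,w_f\ge w>0$, it holds with $\Theta=1+1/(92w)$.
If $w_e,w_f\ge1$, and in particular for the uniform forest, it holds with $\Theta=101/100$.
\end{theorem}

\begin{proof}
We may assume that neither edge is a loop. Let $\{a,b\}$ and $S$ be the sets of endpoints of $e$ and $f$.
By~\eqref{edgeprob},
\[
\frac{\P(e\in F,\ f\in F)}{\P(e\in F)\,\P(f\in F)}=\frac{\P_{G/S}(a\not\sim b)}{\P_G(a\not\sim b)}\,.
\]
The first statement now follows from Theorem~\ref{wired} and Lemma~\ref{numerics}.
If $e$ and $f$ share a vertex, then $k=1$ and the ratio is at most $1$.
For the other statements we may therefore assume that they do not.

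Let $G_0=G-e-f$, and let $Z_0,Z_e,Z_f,Z_{ef}$ be the partition functions of $G_0$, $G_0/ab$, $G_0/S$
and $(G_0/ab)/S$. Then $Z(G)=Z_0+w_eZ_e+w_fZ_f+w_ew_fZ_{ef}$. Setting
\[
r_e=\frac{Z_e}{Z_{ef}}\,,\qquad r_f=\frac{Z_f}{Z_{ef}}\,,\qquad D=\frac{Z_0}{Z_{ef}}-r_er_f\,,
\]
we find that the ratio above is equal to
\[
\frac{Z(G)\,Z_{ef}}{(Z_e+w_fZ_{ef})(Z_f+w_eZ_{ef})}=1+\frac{D}{(r_e+w_f)(r_f+w_e)}\,.
\]
This is symmetric in $e$ and $f$, so we may assume $r_e\le r_f=:r$.

Let $C$ and $C'$ be the conductances between $a$ and $b$ in $G_0$ and $G_0/S$.
Then $1+C=Z_0/Z_e$ and $1+C'=r$, so that $D=r_e(C-C')$.
Theorem~\ref{wired}, applied to $G_0$, gives $C-C'\le\min(1/23,\,r/50)$.
Since $r_e/(r_e+w)\le r/(r+w)$, we obtain
\[
\frac{D}{(r_e+w_f)(r_f+w_e)}\le\min\Bigl(\frac1{23},\frac r{50}\Bigr)\frac{r}{(r+w)^2}\,.
\]
The right-hand side is at most $1/(92w)$, because $(r+w)^2\ge4rw$.
Finally take $w=1$. If $r\le7/3$ it is at most $\frac1{50}\cdot\frac{49}{100}$, and if $r\ge7/3$ it is
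at most $\frac1{23}\cdot\frac{21}{100}$. Both numbers are less than $1/100$.
\end{proof}

\subsection{A comment on the remaining error}

The right-hand side of~\eqref{raw} is proportional to the mass $h$ created in Lemma~\ref{wiring}, and
it may vanish. For example, let $G$ consist of an isolated vertex $v'$ and a star with three edges of weight $1$
and leaves $a,b,v$, and let $S=\{v,v'\}$. Then $x=y=z=t=1/4$, $\kappa=1/12$ and $C=C'=1/3$.
The right-hand side of~\eqref{raw} is $\frac13(\varphi-\frac14)^2$, so equality holds at $\varphi=1/4$.

Now replace the star by a triangle on $a,b,v$. We still have $C=C'$, but $\kappa=\kappa_0>0$ and $z>0$,
so the right-hand side of~\eqref{raw} is bounded away from zero. Hence no choice of $\varphi$
in~\eqref{raw} gives $\Theta=1$ on all graphs.

\section{Further properties of the measures}\label{properties}

The constant in Theorem~\ref{wired} stays bounded as the wired set grows, which would not follow
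from iterating a bound for pairs. We record what this gives, together with two forms of Rayleigh's law.

\subsection{Conditioning on a tree}

\begin{corollary}
Let $T$ be a connected acyclic set of edges, of any size, and let $e\notin T$. Then
\[
\P(e\in F\mid T\subset F)\le\tfrac{14}{13}\,\P(e\in F)\,.
\]
Moreover, for any vertices $a,b,u,v$ with $\P(u\sim v)>0$,
\[
\P(a\not\sim b\mid u\sim v)\le\tfrac{14}{13}\,\P(a\not\sim b)\,.
\]
\end{corollary}

\begin{proof}
Let $S$ be the vertex set of $T$. Given $T\subset F$, the forest $F\setminus T$ has law $\P_{G/S}$,
and two vertices are connected in $F$ if and only if their images are connected in $F\setminus T$.
Theorem~\ref{wired} and Lemma~\ref{numerics} give
$\P(a\not\sim b\mid T\subset F)\le\frac{14}{13}\P(a\not\sim b)$ for all $a,b$.
The first statement follows from~\eqref{edgeprob}.
For the second, the event $u\sim v$ is the disjoint union of the events $T\subset F$ over the simple
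paths $T$ from $u$ to $v$.
\end{proof}

\subsection{Wiring a cutset}

For a separating set there is no loss at all.

\begin{corollary}
If $S\subset V\setminus\{a,b\}$ meets every path from $a$ to $b$, then $\P_{G/S}(a\sim b)\ge\P_G(a\sim b)$.
\end{corollary}

\begin{proof}
We may assume that $|S|\ge2$ and $s>0$. The hypothesis gives $z=0$. Take $\varphi=1$ in Proposition~\ref{compare}.
\end{proof}

\subsection{Increasing a weight}

\begin{corollary}
Increasing the weight of one edge, by any amount, multiplies $\P(a\not\sim b)$ by at most $51/50$.
\end{corollary}

\begin{proof}
Let $f$ be this edge, which we may assume is not a loop. The new measure is a convex combination of $\P$
and $\P(\,\cdot\mid f\in F)$. Apply Theorem~\ref{wired} to the endpoints of $f$, and use Lemma~\ref{numerics}.
\end{proof}

\section{Questions}\label{questions}

\begin{enumerate}
\item
Does~\eqref{conj} hold with $\Theta=1$? If not, what is the optimal constant in the interval $(1,1.02]$?

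\item
Our argument uses a test matrix on the endpoints of only one of the two edges.
Is there a four-point version of Theorem~\ref{threepoint} which allows one to use such a matrix on both?

\item
Is $\P(e\in F\mid A\subset F)/\P(e\in F)$ bounded by a universal constant when $A$ is an arbitrary
forest not containing $e$, with any number of components?

\item
Does Theorem~\ref{threepoint} hold for the random-cluster model with $0<q<1$?
\end{enumerate}

\end{document}
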